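# Global compactness for the fractional $p$-Laplacian without the nonexistence assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brasco, Squassina and Yang proved a Struwe decomposition for the critical fractional $p$-Laplacian on smooth domains, assuming that the limit problem has no nontrivial solution in a half-space. We prove the decomposition without this assumption, on every bounded Lipschitz domain, in three cases. If $s\ge\frac12-\frac1p$, it holds for asymptotically nonnegative Palais–Smale sequences at all levels, and for arbitrary sequences up to twice the ground-state level. If $N=1$ and $p=2$, it holds for all sequences, and the loss of energy is quantized. The main ingredients are two Liouville theorems.

## 1. Introduction

### Setting

Let $0<s<1<p<\infty$, $\mu>0$ and $\sigma:=sp<N$. Put
$$q=\frac{Np}{N-\sigma},\qquad \gamma=\frac Nq,\qquad J_r(t)=|t|^{r-2}t,$$
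$$\delta v=v(x)-v(y),\qquad d\nu=\frac{dx\,dy}{|x-y|^{N+\sigma}},\qquad [v]^p=\iint|\delta v|^p\,d\nu .$$
Let $X=\{v\in L^q(\mathbb R^N):[v]<\infty\}$. For an open set $H$, let $X(H)$ be the subspace of functions vanishing a.e. outside $H$. Define
$$E(v)=\frac1p[v]^p,\qquad \langle Av,\varphi\rangle=\iint J_p(\delta v)\,\delta\varphi\,d\nu,\qquad I_\infty(v)=E(v)-\frac\mu q\|v\|_q^q .$$
A *solution in $H$* is a function $v\in X(H)$ such that
$$\langle Av,\varphi\rangle=\mu\int J_q(v)\varphi\qquad\text{for all }\varphi\in X(H).$$
Let $S$ be the best constant in $S\|v\|_q^p\le[v]^p$, and let $c_*=\frac sN\mu(S/\mu)^{N/\sigma}$.

A *Lipschitz epigraph* is a set $\{x'+te: x'\perp e,\ t>g(x')\}$, where $|e|=1$ and $g$ is Lipschitz. An open set is *Lipschitz* if it coincides with such a set near each boundary point. For a bounded open set $\Omega$ and $a\in L^{N/\sigma}(\Omega)$, we study
$$I(u)=I_\infty(u)+\frac1p\int_\Omega a|u|^p,\qquad u\in X(\Omega).$$

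### Previous results

Brasco, Squassina and Yang [1, Theorem 1.1] extended Struwe's theorem [2] to $I$. They require $\Omega$ to be smooth and assume:

> **(NA)** The only solution in a half-space is $0$.

Recent versions with Hardy potentials, such as [3], still record (NA) as an assumption of that theorem. The closest results I know are the following.

* For $p=2$, Palatucci and Pisante [4] proved a decomposition that allows half-space profiles. Fall and Weth [5] excluded nonnegative solutions in half-spaces and in domains star-shaped with respect to infinity. The Pohozaev identity of Ros-Oton and Serra [6] leaves sign-changing critical solutions open.
* For general $p$, Ortega [7] proved a Pohozaev identity on bounded $C^2$ domains. It requires a bounded solution, a locally Lipschitz nonlinearity (here, $q\ge2$), and $s>\frac12-\frac1p$. Moving-plane methods for weak solutions are developed in [8], under restrictions on the parameters or on regularity.
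* For the local $p$-Laplacian, Mercuri and Willem [9] treated asymptotically nonnegative sequences. Mercuri [10] recently removed the sign condition in the plane. He notes that the problem remains open for $N\ge3$, $p\neq2$.

### New results

The condition
$$s\ge\frac12-\frac1p\tag{R}$$
holds for every $s$ if $p\le2$, and for every $p$ if $s\ge\frac12$.

**Theorem 1.** Let $\Omega$ be a bounded Lipschitz open set and $a\in L^{N/\sigma}(\Omega)$. Let $(u_n)$ be a Palais–Smale sequence for $I$ at level $c$. Assume one of the following:

* **(A)** (R) holds and $\|(u_n)_-\|_q\to0$;
* **(B)** (R) holds and $c\le2c_*$;
* **(C)** $N=1$ and $p=2$.

Then, along a subsequence, there are a critical point $v^0$ of $I$, an integer $k\ge0$, nontrivial solutions $v^1,\dots,v^k$ in $\mathbb R^N$, points $z_n^i\in\Omega$ and scales $\lambda_n^i\to0$, such that $\operatorname{dist}(z_n^i,\partial\Omega)/\lambda_n^i\to\infty$ and
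$$\Big[u_n-v^0-\sum_{i=1}^k(\lambda_n^i)^{-\gamma}v^i\Big(\frac{\cdot-z_n^i}{\lambda_n^i}\Big)\Big]\to0,\tag{1}$$
$$[u_n]^p\to\sum_{i=0}^k[v^i]^p,\qquad c=I(v^0)+\sum_{i=1}^kI_\infty(v^i).\tag{2}$$
In case (A), all the $v^i$ are nonnegative. In case (C), $v^1,\dots,v^k$ have the form (3) below, and $c=I(v^0)+kc_*$.

**Theorem 2.** Assume (R). Let $H$ be open, and let $e$ be a unit vector with $H+te\subset H$ for all $t>0$. Suppose that $|H\setminus(H+Te)|>0$ for some $T>0$. Then every nonnegative solution in $H$ is zero.

This covers half-spaces and all Lipschitz epigraphs. No regularity of $\partial H$ is needed.

**Theorem 3.** Let $N=1$, $p=2$ and $0<s<\frac12$. Then (NA) is true, with no sign condition. Moreover, every nontrivial solution in $\mathbb R$ has the form
$$\pm\, C_{s,\mu}\Big(\frac{\lambda}{\lambda^2+(x-x_0)^2}\Big)^{\frac{1-2s}2},\qquad\lambda>0,\ x_0\in\mathbb R,\tag{3}$$
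and has energy $c_*$.

The classification is special to dimension one: sign-changing entire solutions exist already for $N=2$, $s=\frac12$ [11].

**What is not proved.** We do not decide (NA) for sign-changing solutions when $(N,p)\ne(1,2)$, nor for nonnegative solutions when $s<\frac12-\frac1p$. For all parameters, Proposition 8 gives (1) and (2) with boundary profiles allowed.

**Method.** We compare a solution with its translates through a convexity remainder. Such remainders appear in [6] for $p=2$, and in [7, 12]. The first new step is a lower bound for the remainder, obtained by taking minima of many translates. It replaces boundary regularity and the Hopf lemma. We then prove an incompatible upper bound, which includes the case $q<2$ and equality in (R). Theorem 3 uses a Pohozaev identity, in the spirit of [13], for the vector field $1/(x-z)$. The identity becomes positive definite as $z$ approaches a zero of the solution.

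## 2. Preliminaries

We use the standard facts that $X$ is reflexive, embeds compactly in $L^1_{\rm loc}$, and contains $C_c^\infty(\mathbb R^N)$ as a dense subspace.

If $H$ is a Lipschitz epigraph, then $C_c^\infty(H)$ is dense in $X(H)$. Indeed, multiplication by a cutoff $\zeta(\cdot/R)$ is bounded on $X$ uniformly in $R$, by [1, Lemma A.1] and scaling. Hence $\zeta(\cdot/R)v\to v$ as $R\to\infty$. It remains to translate in the direction $e$ and mollify.

The next two lemmas use standard techniques: Brezis–Kato–Moser iteration and a nonlocal barrier.

**Lemma 4.** Let $v\in X(H)$ and $V\in L^{N/\sigma}$ satisfy $\langle Av,\varphi\rangle=\int VJ_p(v)\varphi$ for all $\varphi\in X(H)$. Then $v\in L^r$ for $q\le r<\infty$. If also $V\in L^m$ for some $m\in(N/\sigma,\infty)$, then $v\in L^\infty$. In particular, every solution in $H$ is bounded.

*Proof.* For $\beta\ge1$ and $L>0$, put
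$$g(t)=t\min(|t|,L)^{p(\beta-1)},\qquad G(t)=t\min(|t|,L)^{\beta-1}.$$
Since $(G')^p\le\beta^pg'$, Hölder's inequality gives $|G(t)-G(t')|^p\le\beta^pJ_p(t-t')(g(t)-g(t'))$. Testing with $g(v)$ yields
$$S\|G(v)\|_q^p\le\beta^p\int|V||G(v)|^p.\tag{4}$$
For any $M>0$, the integral is at most
$$M^{p(\beta-1)}\|V\|_{N/\sigma}\|v\|_q^p+\|V\|_{L^{N/\sigma}(\{|v|>M\})}\|G(v)\|_q^p .$$
For large $M$ the last term can be absorbed. Letting $L\to\infty$ gives $v\in L^{\beta q}$.

If $V\in L^m$, then $r:=pm'<q$, and (4) gives $\|v\|_{\beta q}\le(C\beta)^{1/\beta}\|v\|_{\beta r}$. Iterating with $\beta=(q/r)^j$, $j\ge1$, gives $v\in L^\infty$. For a solution, apply the two assertions in turn with $V=\mu|v|^{q-p}$. ∎

**Lemma 5.** Let $w\in X(H)$ be bounded, nonnegative and nonzero. Suppose that $\langle Aw,\varphi\rangle\ge0$ for all $0\le\varphi\in X(H)$. Then $w$ has positive essential infimum on each compact subset of $H$.

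*Proof.* Fix $x_0\in H$. Choose $b>0$, a bounded set $Y$ of positive measure on which $w\ge b$, and a ball $B\subset H$ centered at $x_0$ and disjoint from $Y$.

Let $\psi\ne0$ be the unique minimizer of $E(\psi)-\int\psi$ on $X(B)$. Symmetric decreasing rearrangement does not increase $E$ [14]. Thus $\psi$ is nonnegative and radially nonincreasing, so it is bounded below by a positive constant near $x_0$.

Let $\varphi=(\varepsilon\psi-w)_+\in X(B)$. The function $\big(J_p(\varepsilon\delta\psi)-J_p(\delta w)\big)\delta\varphi$ is nonnegative. If $\varphi(x)>0$ and $y\in Y$, it is at least
$$\varphi(x)\min_{0\le t\le\|w\|_\infty}\big(J_p(t)-J_p(t-b)\big).$$
Hence, with $c_0>0$ independent of $\varepsilon$,
$$c_0\int\varphi\le\langle A(\varepsilon\psi)-Aw,\varphi\rangle\le\varepsilon^{p-1}\int\varphi .$$
For small $\varepsilon$ this gives $w\ge\varepsilon\psi$. A finite covering finishes the proof. ∎

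## 3. Proof of Theorem 2

In this section $H+te\subset H$ for all $t>0$, and $u$ is a solution in $H$. Constants may depend on $u$. For $h\ge0$ put $\tau_hv=v(\cdot-he)$ and $u_h=\tau_hu\in X(H)$. Define
$$D(h)=\langle Au,u-u_h\rangle .$$

### 3.1 The lower bound

**Proposition 6.** Let $u\ge0$, $u\ne0$, and $|H\setminus(H+Te)|>0$. Then there is $\theta>0$ such that $D(T/n)\ge\theta/n$ for all $n\ge1$. Condition (R) is not needed.

*Proof.* Choose a ball $B$ with $\overline B\subset H+Te$. The set $\bigcup_{0\le t\le T}(\overline B-te)$ is a compact subset of $H$. By Lemmas 4 and 5, there is $\kappa>0$ such that $u_t\ge\kappa$ a.e. on $B$ for every $t\in[0,T]$.

Consider the nonempty closed convex sets
$$K_0=\{w\in X(H):w\ge\kappa\text{ on }B\},\qquad K_T=K_0\cap X(H+Te).$$
The strictly convex functional $E$ has a unique minimizer on each. Let $w_0$ be the minimizer on $K_0$. Truncation gives $0\le w_0\le\kappa$, and minimality gives $\langle Aw_0,\varphi\rangle\ge0$ for $0\le\varphi\in X(H)$. By Lemma 5, $w_0>0$ a.e. in $H$. Thus $w_0\notin K_T$, and
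$$\theta:=\min_{K_T}E-E(w_0)>0 .$$

We use the submodularity inequality
$$E(\min(f,g))+E(\max(f,g))\le E(f)+E(g).\tag{5}$$
It follows from convexity of $|t|^p$: the increments of $\min(f,g)$ and $\max(f,g)$ lie between $\delta f$ and $\delta g$, and their sum is $\delta f+\delta g$.

Let $h=T/n$. For $1\le k\le n$ define
$$w_k=\min(w_{k-1},u_{kh}),\qquad z_k=\max(w_{k-1},u_{kh}).$$
Since $0\le w_k\le u_{kh}$, we have $w_k\in X(H+khe)$. The function $\bar u=u_{(k-1)h}$ is a nonnegative solution in $H+(k-1)he$, and $z_k-u_{kh}\ge0$ is an admissible test function there. By convexity and translation invariance,
$$E(z_k)\ge E(\bar u)+\langle A\bar u,z_k-\bar u\rangle\ge E(\bar u)+\langle A\bar u,u_{kh}-\bar u\rangle=E(u_{kh})-D(h).$$
Now (5) gives $E(w_k)\le E(w_{k-1})+D(h)$. Since $w_n\in K_T$, summing over $k$ gives $\theta\le nD(h)$. ∎

### 3.2 The upper bound

**Proposition 7.** Let $u$ be a solution in $H$, of any sign.

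1. If $p\le2$, then $D(h)=O(h^2)$ as $h\to0$.
2. If $p>2$ and $s>\frac12-\frac1p$, then $D(h)=o(h)$.
3. If $s=\frac12-\frac1p$, $T>0$ and $h_k=2^{-k}T$, then $\liminf_k D(h_k)/h_k=0$.

Propositions 6 and 7 together prove Theorem 2.

*Proof.* Write
$$\phi=\phi_h=u_h-u,\qquad U=|u|+|u_h|,\qquad W=|\delta u|+|\delta u_h| .$$
For $r>1$, Taylor's formula and homogeneity give
$$b_r(t,t'):=\frac{|t'|^r-|t|^r}{r}-J_r(t)(t'-t)\asymp(|t|+|t'|)^{r-2}|t-t'|^2,$$
where the right side is read as $0$ at the origin. We have $[u_h]=[u]$ and $\|u_h\|_q=\|u\|_q$. Testing the equation with $\phi$ therefore gives
$$D(h)=\iint b_p(\delta u,\delta u_h)\,d\nu=\mu\int b_q(u,u_h).$$
Consequently
$$D(h)\asymp\iint W^{p-2}|\delta\phi|^2\,d\nu\asymp\int U^{q-2}\phi^2.\tag{6}$$

For every measurable $v$ and every $r\ge1$,
$$\|\tau_hv-v\|_r^r\le Ch^\sigma\iint|\delta v|^r\,d\nu.\tag{7}$$
To see this, compare $v(x)$ and $v(x-he)$ with $v(y)$, average over $y\in B_h(x)$, and integrate in $x$. Also, since $\phi_{2h}=\phi_h+\tau_h\phi_h$,
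$$2\|\phi_h\|_r\le\|\phi_{2h}\|_r+\|\tau_h\phi_h-\phi_h\|_r.\tag{8}$$

**Case 1: $p\le2$.** Let $\omega(h)=\|\phi_h\|_2$. Since $u$ is bounded, $\iint|\delta u|^2d\nu<\infty$, so (7) gives $\omega(h)\le Ch^{\sigma/2}$. We claim that
$$D(h)\le C\omega(h)^2.\tag{9}$$
If $q\ge2$, this follows from (6) and boundedness of $u$.

Suppose $q<2$. Fix $\kappa>0$, to be chosen below. For $x$ with $0<U(x)\le\eta$, set
$$R=\kappa\,U(x)^{-q/N},\qquad Y_x=\{y\in B_R(x):U(y)\le U(x)\}.$$
As $t\to0$ we have $|\{U>t\}|\le2|\{|u|>t/2\}|=o(t^{-q})$. Hence $|Y_x|\ge|B_R|/2$ if $\eta$ is small, depending on $\kappa$ but not on $h$.

For $y\in Y_x$ we have
$$W(x,y)\le2U(x),\qquad U(x)^{q-2}\phi(y)^2\le U(y)^{q-2}\phi(y)^2 .$$
Average the inequality $\phi(x)^2\le2|\delta\phi|^2+2\phi(y)^2$ over $Y_x$. This gives
$$U(x)^{q-2}\phi(x)^2\le CU(x)^{q-p}R^\sigma\int\frac{W^{p-2}|\delta\phi|^2}{|x-y|^{N+\sigma}}\,dy+CR^{-N}\int U^{q-2}\phi^2 .$$
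Since $q-p=q\sigma/N$, we have $U(x)^{q-p}R^\sigma=\kappa^\sigma$. Also $R^{-N}=\kappa^{-N}U(x)^q$. Integrating in $x$ and using (6),
$$\int_{\{U\le\eta\}}U^{q-2}\phi^2\le C\Big(\kappa^\sigma+\kappa^{-N}\int_{\{|u|\le\eta\}}|u|^q\Big)D(h).$$
Choose first $\kappa$ and then $\eta$ so small that this term can be absorbed in (6). The integral over $\{U>\eta\}$ is at most $\eta^{q-2}\omega(h)^2$. This proves (9).

Since $W$ is bounded and $p\le2$, (6) and (9) give $\iint|\delta\phi|^2d\nu\le C\omega(h)^2$. By (7) and (8),
$$(1-Ch^{\sigma/2})\frac{\omega(h)}h\le\frac{\omega(2h)}{2h}.$$
Iterate this up to a fixed small scale. The product of the factors stays bounded away from zero, because the errors form a geometric series. Thus $\omega(h)=O(h)$, and (9) gives the assertion.

**Case 2: $p>2$.** Let $\omega(h)=\|\phi_h\|_p$, which is at most $Ch^s$ by (7). The exponent $r=p(q-2)/(p-2)$ is at least $q$, so $u\in L^r$. Since $|\delta\phi|\le W$, (6) and Hölder's inequality give
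$$[\phi_h]^p\le CD(h)\le C\omega(h)^2.$$
Put $\alpha=\sigma/(p-2)$. By (7), (8) and Young's inequality,
$$2\omega(h)\le\omega(2h)+Ch^s\omega(h)^{2/p}\le\omega(2h)+(2-2^{3/4})\omega(h)+Ch^\alpha .$$
Let $\beta=\min(\alpha,2/3)$. For $h\le1$ we obtain
$$\frac{\omega(h)}{h^\beta}\le2^{\beta-3/4}\frac{\omega(2h)}{(2h)^\beta}+C.$$
Iteration gives
$$\omega(h)\le Ch^\beta,\qquad D(h)\le Ch^{2\beta}.\tag{10}$$
If $s>\frac12-\frac1p$, then $\beta>\frac12$, and the assertion follows.

**Case 3: $\sigma=(p-2)/2$.** Here $p>2$, and (10) holds with $\beta=\frac12$. Suppose that $D(h_k)\ge c_0h_k$ for all large $k$, with $c_0>0$.

The functions $\psi_k=h_k^{-1/2}\phi_{h_k}$ are bounded in $L^p$ and tend to zero in distributions. Hence $\psi_k\rightharpoonup0$ in $L^p$. By (6) and (10),
$$\iint|\delta u|^{p-2}|\delta\psi_k|^2\,d\nu\le C,\qquad\int U^{q-2}\psi_k^2\ge C^{-1}.\tag{11}$$
Since $u\in L^r$, Hölder's inequality shows that the part of the last integral outside a large ball $B$ is uniformly small. As $U$ is bounded, $\int_B\psi_k^2$ is bounded away from zero. The $L^p$ bound, with $p>2$, then gives $c_1,c_2>0$ such that
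$$F_k=\{x\in B:|\psi_k(x)|\ge c_1\}\quad\text{satisfies}\quad|F_k|\ge c_2.\tag{12}$$
Set
$$K(x,y)=\frac{|\delta u|^{p-2}}{|x-y|^{N+\sigma}},\qquad m(x)=\int K(x,y)\,dy,\qquad Z=\{m<\infty\}.$$
We contradict (12) by showing that $|F_k\cap Z|\to0$ and $|F_k\setminus Z|\to0$.

*On $Z$.* Let $m_k(x)=\int_{B_{2h_k}(x)}K(x,y)\,dy$. Then $m_k\to0$ pointwise on $Z$. Let $x\in F_k$ and $y\in B_{h_k}(x)$. At least one of $|u(x)-u(y)|$ and $|u(x-h_ke)-u(y)|$ is $\ge c_1h_k^{1/2}/2$. Hence, for some $c_3>0$,
$$m_k(x)+m_k(x-h_ke)\ge2c_3h_k^{(p-2)/2-\sigma}=2c_3 .$$
With $G_k=Z\cap\{m_k\ge c_3\}$, it follows that
$$F_k\cap Z\subset B\cap\Big(G_k\cup(G_k+h_ke)\cup\big(Z\setminus(Z+h_ke)\big)\Big).$$
The measure of the right side tends to zero, by dominated convergence and continuity of translations in $L^1_{\rm loc}$.

*Off $Z$.* Let $K_j=\min(K,j)\mathbf 1_{B_j(0)\times B_j(0)}$ and $m^j(x)=\int K_j(x,y)\,dy$. Then $m^j\uparrow m$. The kernel $K_j$ defines a compact operator on $L^2(B_j(0))$, so $\iint K_j\psi_k(x)\psi_k(y)\,dx\,dy\to0$ as $k\to\infty$. Replace $K$ by $K_j$ in (11) and expand the square. This gives
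$$\limsup_k\int m^j\psi_k^2\le C,$$
with $C$ independent of $j$. Thus, for every $\Lambda>0$,
$$\limsup_k|F_k\setminus Z|\le\frac{C}{c_1^2\Lambda}+\big|(B\setminus Z)\cap\{m^j\le\Lambda\}\big| .$$
Let $j\to\infty$ and then $\Lambda\to\infty$. ∎

## 4. Proof of Theorem 3

Here $N=1$, $p=2$ and $\sigma=2s<1$. Put $\varepsilon=1-\sigma=2/q\in(0,1)$. Let $H$ be $\mathbb R$ or $(0,\infty)$, and let $u$ be a solution in $H$. We show that if $u$ vanishes at one point of $\overline H$, then $u\equiv0$.

**Step 1: regularity.** For $p=2$ we have $D(h)=\frac12[u_h-u]^2$. By Proposition 7, the quotients $(u-u_h)/h$ are bounded in $X(H)$. Hence $u'\in X(H)$. For $\varphi\in C_c^\infty(H)$,
$$\langle Au',\varphi\rangle=-\langle Au,\varphi'\rangle=(q-1)\mu\int|u|^{q-2}u'\varphi .$$
By density, the first and last terms agree for all $\varphi\in X(H)$. Since $|u|^{q-2}\in L^{1/\sigma}\cap L^\infty$, Lemma 4 gives $u'\in L^\infty$.

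Thus $u$ is bounded and Lipschitz on $\mathbb R$. Because $\sigma<1$, the integral
$$F(x)=2\int\frac{u(x)-u(y)}{|x-y|^{1+\sigma}}\,dy$$
converges absolutely and defines a bounded continuous function. The equation gives $F=\mu J_q(u)$ on $\overline H$.

**Step 2: an identity.** Fix $z\in\mathbb C\setminus\mathbb R$, and let $w_z(x)=u(x)/(x-z)^2$. We claim that
$$\iint|x-y|^\varepsilon\,w_z(x)\,w_z(y)\,dx\,dy=0.\tag{13}$$

Let $\chi(x)=1/(x-z)$. Both $\chi u'$ and $\chi'u$ are integrable, since $u,u'\in L^q$. As $u=u'=0$ outside $\overline H$,
$$\int F\,(2\chi u'+\varepsilon\chi'u)=\varepsilon\mu\int(\chi|u|^q)'=0.\tag{14}$$
Write $\alpha=\chi(x)$ and $\beta=\chi(y)$. Then $\chi'(x)=-\alpha^2$ and $\beta-\alpha=(x-y)\alpha\beta$. Symmetrization gives
$$\int F\chi'u=-\iint\delta u\,\big(\alpha^2u(x)-\beta^2u(y)\big)\,d\nu.\tag{15}$$

For the other term, let $F_\rho$ be defined like $F$, with kernel $k_\rho(t)=(t^2+\rho^2)^{-(1+\sigma)/2}$. Integrating by parts in $x$ and symmetrizing,
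$$\begin{aligned}2\int F_\rho\chi u'&=2\iint k_\rho(x-y)\,\chi(x)\,\partial_x(\delta u)^2\,dx\,dy\\&=\iint(\delta u)^2\Big((\alpha^2+\beta^2)k_\rho(x-y)+\alpha\beta\,(x-y)k_\rho'(x-y)\Big)dx\,dy .\end{aligned}$$
These operations are justified by $[u]<\infty$ and $k_\rho+|k_\rho'|\le C_\rho|t|^{-1-\sigma}$. Moreover, $k_\rho+|tk'_\rho|\le C|t|^{-1-\sigma}$ uniformly in $\rho$, and $F_\rho\to F$ boundedly. Letting $\rho\to0$ gives
$$2\int F\chi u'=\iint(\delta u)^2\big(\alpha^2+\beta^2-(1+\sigma)\alpha\beta\big)\,d\nu.\tag{16}$$

Insert (15) and (16) into (14) and expand. With $P(x,y)=(\beta-\alpha)(\beta-\sigma\alpha)$, the result is
$$\iint\Big(u(x)^2P(x,y)+u(y)^2P(y,x)-(1+\sigma)u(x)u(y)(\alpha-\beta)^2\Big)d\nu=0.\tag{17}$$
Each of the three terms is absolutely integrable. For the first two, use
$$\frac{|P(x,y)|}{|x-y|^{1+\sigma}}\le\frac{|\alpha|^2|\beta|+|\alpha||\beta|^2}{|x-y|^{\sigma}},\qquad\sup_x\int\frac{|\chi(y)|}{|x-y|^{\sigma}}\,dy<\infty .$$
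For the third, use $(\alpha-\beta)^2|x-y|^{-1-\sigma}=\alpha^2\beta^2|x-y|^\varepsilon$ and $\varepsilon<1$.

A direct differentiation shows that, for $y\ne x$,
$$\frac{P(x,y)}{|x-y|^{1+\sigma}}=\partial_y\left(\frac{(y-x)\,\alpha\,(\beta-\alpha)}{|y-x|^{1+\sigma}}\right).$$
The expression in parentheses tends to zero as $y\to x$ and as $y\to\pm\infty$. So the first two terms of (17) integrate to zero, and (13) follows.

**Step 3: positivity.** Suppose that $u$ vanishes at a point of $\overline H$. Translate so that this point is $0$. Then $|u(x)|\le C\min(|x|,1)$ and $F(0)=0$. With $w_0=u/x^2$, the equality $F(0)=0$ reads
$$\int|x|^\varepsilon w_0=0 .$$
Take $z=it$ with $t\downarrow0$. We have $|w_{it}|\le|w_0|\le C\min(|x|^{-1},|x|^{-2})$ and $\int|w_{it}|=O(\log(1/t))$. By scaling,
$$\Big|\int|x|^\varepsilon w_{it}\Big|=\Big|\int|x|^\varepsilon(w_{it}-w_0)\Big|\le C\int|x|^{1+\varepsilon}\Big|\frac1{(x-it)^2}-\frac1{x^2}\Big|\,dx=C't^\varepsilon .$$

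Let $\Gamma(x,y)=|x|^\varepsilon+|y|^\varepsilon-|x-y|^\varepsilon$, a multiple of the covariance of fractional Brownian motion. By (13),
$$\iint\Gamma(x,y)\,w_{it}(x)w_{it}(y)\,dx\,dy=2\Big(\int w_{it}\Big)\Big(\int|x|^\varepsilon w_{it}\Big)\to0 .$$
We have $0\le\Gamma\le2\min(|x|,|y|)^\varepsilon\le2|xy|^{\varepsilon/2}$ and $|x|^{\varepsilon/2}w_0\in L^1$. Dominated convergence gives
$$\iint\Gamma(x,y)\,w_0(x)w_0(y)\,dx\,dy=0.$$

The formula $|x|^\varepsilon=c_\varepsilon\int(1-\cos\xi x)|\xi|^{-1-\varepsilon}d\xi$, with $c_\varepsilon>0$, implies
$$\Gamma(x,y)=c_\varepsilon\int(1-e^{i\xi x})(1-e^{-i\xi y})\frac{d\xi}{|\xi|^{1+\varepsilon}} .$$
By Cauchy–Schwarz, the integral of the absolute value is at most $C|xy|^{\varepsilon/2}$. So Fubini's theorem applies. Since $w_0$ is real, it gives
$$\int|g(\xi)|^2\frac{d\xi}{|\xi|^{1+\varepsilon}}=0,\qquad\text{where }g(\xi)=\int(1-e^{i\xi x})\,w_0(x)\,dx .$$
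The function $g$ is continuous, so $g\equiv0$. Now $g(\xi+1)-g(\xi)$ is the Fourier transform of the integrable function $(1-e^{ix})w_0$. Hence $u\equiv0$.

**Step 4: conclusion.** If $H=(0,\infty)$, continuity gives $u(0)=0$, so $u\equiv0$. By translation and reflection, this proves (NA).

If $H=\mathbb R$ and $u\ne0$, then $u$ has no zero, and we may assume $u>0$. Since $u^{q-1}\in L^{q'}$, inverting the fractional Laplacian gives $u=C|x|^{\sigma-1}*u^{q-1}$. Chen, Li and Ou [15] proved that every positive $L^q_{\rm loc}$ solution of this integral equation has the form (3). By Lieb [16], these functions attain $S$, so their energy is $c_*$. ∎

## 5. Proof of Theorem 1

We first record two energy bounds (compare [1, §2.3]). Let $v\neq0$ be a solution in any open set. Then $[v]^p=\mu\|v\|_q^q$, and the Sobolev inequality gives
$$I_\infty(v)=\frac sN[v]^p\ge c_*.\tag{18}$$
We also have $J_p(\delta v)\,\delta(v_+)\ge|\delta(v_+)|^p$, with strict inequality where $v(x)>0>v(y)$. If $v$ changes sign, testing with $v_+$ gives $S\|v_+\|_q^p<\mu\|v_+\|_q^q$. The same holds for $v_-$. Hence
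$$I_\infty(v)>2c_*\qquad\text{if $v$ changes sign}.\tag{19}$$

The next result follows Struwe's iteration scheme.

**Proposition 8.** Let $sp<N$, let $\Omega$ be bounded and Lipschitz, and let $(u_n)$ be a Palais–Smale sequence for $I$ at level $c$. Along a subsequence, (1) and (2) hold with $v^0$ a critical point of $I$ and $\lambda_n^i\to0$. For each $i\ge1$, one of the following holds:

* $v^i$ is a nontrivial solution in $\mathbb R^N$, $z_n^i\in\Omega$, and $\operatorname{dist}(z_n^i,\partial\Omega)/\lambda_n^i\to\infty$;
* $v^i$ is a nontrivial solution in a Lipschitz epigraph, and $z_n^i\in\partial\Omega$.

If $\|(u_n)_-\|_q\to0$, then all the $v^i$ are nonnegative.

*Proof.* We pass to subsequences freely. We use two facts from [1], whose proofs involve neither (NA) nor regularity of $\partial\Omega$.

**(a)** [1, Lemmas 2.1 and 2.2]. If $v_n\rightharpoonup v$ in $X$ and a.e., then $[v_n]^p-[v_n-v]^p\to[v]^p$. The same splitting holds for $\|\cdot\|_q^q$, and $I_\infty'(v_n)-I_\infty'(v_n-v)\to I_\infty'(v)$ in $X^*$.

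**(b)** [1, Lemma 2.4 and §3, Step 1]. The sequence $(u_n)$ is bounded, and converges weakly and a.e. to a critical point $v^0$ of $I$. The remainder $r_n=u_n-v^0$ is a Palais–Smale sequence for $I_\infty$ on $X(\Omega)$ at level $c-I(v^0)$. Moreover $[r_n]^p=[u_n]^p-[v^0]^p+o(1)$.

Now let $r_n\rightharpoonup0$ be any Palais–Smale sequence for $I_\infty$ on $X(\Omega)$. If $[r_n]\to0$, we stop. Otherwise we may assume that $\|r_n\|_q$ is bounded away from zero, because $[r_n]^p-\mu\|r_n\|_q^q\to0$. We extract one profile.

*Choice of scale.* For $f\in X$ put
$$M(f)=\sup_{z,\lambda}\frac{\lambda^{\gamma}}{|B_\lambda|}\int_{B_\lambda(z)}|f|,\qquad g(x)^p=\int\frac{|f(x)-f(y)|^p}{|x-y|^{N+\sigma}}\,dy .$$
Comparing $f(x)$ with its mean on $B_\lambda(x)$ gives $|f(x)|\le C\lambda^sg(x)+\lambda^{-\gamma}M(f)$. Optimizing in $\lambda$ (Hedberg's argument) and integrating, we get
$$\|f\|_q^q\le CM(f)^{q-p}[f]^p.$$
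So there are $z_n$, $\lambda_n$ and $c_0>0$ with
$$\lambda_n^{\gamma-N}\int_{B_{\lambda_n}(z_n)}|r_n|\ge c_0.\tag{20}$$
Since $r_n\to0$ in $L^1$ and $\gamma<N$, we have $\lambda_n\to0$. Also, $B_{\lambda_n}(z_n)$ meets $\Omega$.

*The limit domain.* If $\operatorname{dist}(z_n,\partial\Omega)/\lambda_n\to\infty$, then $z_n\in\Omega$ eventually, and we set $H=\mathbb R^N$.

Otherwise we may assume that this ratio is bounded. Replace $z_n$ by a nearest boundary point. Then (20) still holds with the radius multiplied by a fixed constant. We may assume that $z_n$ converges. Near the limit point, $\Omega$ coincides with a Lipschitz epigraph $H_0$. The sets $(H_0-z_n)/\lambda_n$ are epigraphs of uniformly Lipschitz functions vanishing at $0$. By Arzelà–Ascoli, these functions converge locally uniformly. Let $H$ be the epigraph of the limit.

Put $\Omega_n=(\Omega-z_n)/\lambda_n$. In both cases, compact subsets of $H$ eventually lie in $\Omega_n$, and compact subsets of $\mathbb R^N\setminus\overline H$ eventually miss $\Omega_n$. Since $|\partial H|=0$ and $C_c^\infty(H)$ is dense in $X(H)$, we obtain:

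* **(i)** every weak limit of functions in $X(\Omega_n)$, along any subsequence, lies in $X(H)$;
* **(ii)** every element of $X(H)$ is a strong limit of functions in $X(\Omega_n)$.

*The profile.* Let $\mathcal R_nf=\lambda_n^{-\gamma}f((\cdot-z_n)/\lambda_n)$. This map is an isometry of $X$ and of $L^q$. The functions $v_n=\mathcal R_n^{-1}r_n$ converge weakly, in $L^1_{\rm loc}$ and a.e. to some $v$. By (i) and (20), $v\in X(H)\setminus\{0\}$.

The sequences $J_p(\delta v_n)$ and $J_q(v_n)$ are bounded in $L^{p'}(d\nu)$ and $L^{q'}$ and converge a.e., hence weakly. Testing with functions in $C_c^\infty(H)$ shows that $v$ is a solution in $H$.

*The new remainder.* By (ii), choose $\varphi_n\in X(\Omega_n)$ with $\varphi_n\to v$. Put $\tilde r_n=r_n-\mathcal R_n\varphi_n\in X(\Omega)$. Then $\tilde r_n=r_n-\mathcal R_nv+o(1)$ in $X$, and $\tilde r_n\rightharpoonup0$ because $\lambda_n\to0$. By (a),
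$$[\tilde r_n]^p=[r_n]^p-[v]^p+o(1),\qquad I_\infty(\tilde r_n)=I_\infty(r_n)-I_\infty(v)+o(1).$$
Since $I'_\infty$ is uniformly continuous on bounded sets, (a) also gives
$$I_\infty'(v_n-\varphi_n)=I'_\infty(v_n)-I_\infty'(v)+o(1)\quad\text{in }X^*.$$
The norm of $I_\infty'(v_n)$ in $X(\Omega_n)^*$ tends to zero by scaling. So does that of $I'_\infty(v)$: by (i), weak limit points of bounded sequences from $X(\Omega_n)$ lie in $X(H)$, where $I_\infty'(v)$ vanishes. Thus $(\tilde r_n)$ is again a Palais–Smale sequence for $I_\infty$ on $X(\Omega)$.

We repeat the construction. By (18), each step lowers $\lim[r_n]^p$ by at least $Nc_*/s$. So the process stops after finitely many steps, and (1) and (2) follow.

*Signs.* Suppose that $f_n\to f\in L^q$ a.e. and $\|(f_n)_-\|_q\to0$. Then $f\ge0$, and
$$(f_n-f)_-\le\big(f-(f_n)_+\big)_++(f_n)_-\to0\quad\text{in }L^q$$
by dominated convergence. Apply this first to $u_n$, and then to $v_n$ at each step. The negative part of every remainder tends to zero in $L^q$, and every profile is nonnegative. ∎

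**Proof of Theorem 1.** It remains to exclude the second alternative in Proposition 8.

In case (A), all profiles are nonnegative, and Theorem 2 applies.

In case (B), note that $I(v^0)=\frac sN\mu\|v^0\|_q^q\ge0$. By (2), (18) and (19), no $v^i$ with $i\ge1$ changes sign. Theorem 2 then applies to $v^i$ or $-v^i$.

In case (C), Lipschitz epigraphs are half-lines. Theorem 3 excludes these profiles, and it identifies the remaining ones and their energies. ∎

## References

1. L. Brasco, M. Squassina, Y. Yang, *Global compactness results for nonlocal problems*, arXiv:1603.03597.
2. M. Struwe, *A global compactness result for elliptic boundary value problems involving limiting nonlinearities*, Math. Z. 187 (1984).
3. *Global compactness results for fractional $p$-Laplace Hardy Sobolev operator on a bounded domain*, arXiv:2601.00589.
4. G. Palatucci, A. Pisante, *A global compactness type result for Palais–Smale sequences in fractional Sobolev spaces*, arXiv:1412.8392.
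5. M. M. Fall, T. Weth, *Nonexistence results for a class of fractional elliptic boundary value problems*, arXiv:1201.4007.
6. X. Ros-Oton, J. Serra, *The Pohozaev identity for the fractional Laplacian*, Arch. Ration. Mech. Anal. 213 (2014).
7. A. Ortega, *Boundary concentration and Pohozaev identity for the fractional $p$-Laplacian*, arXiv:2611.27394.
8. *Strong comparison principle and symmetry results for the fractional $p$-Laplacian*, arXiv:2606.08559; *The direct moving plane method for weak solutions of the fractional $p$-Laplacian*, arXiv:2609.02225; *Comparison principles for fractional $p$-Laplacian and applications*, arXiv:2609.02626.
9. C. Mercuri, M. Willem, *A global compactness result for the $p$-Laplacian involving critical nonlinearities*, Discrete Contin. Dyn. Syst. 28 (2010).
10. C. Mercuri, *Unique continuation, nonexistence and bubbling for the critical $p$-Laplace equation in the plane*, arXiv:2609.34204.
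11. *Smooth nonradial stationary solutions to SQG via the half-Yamabe equation*, arXiv:2608.00563.
12. K. Perera, C. Sportelli, *A scaling-based approach to mixed fractional $p$-Laplacian equations in $\mathbb R^N$*, arXiv:2611.20796.
13. S. M. Djitte, M. M. Fall, T. Weth, *A generalized fractional Pohozaev identity and applications*, Adv. Calc. Var. 17 (2024).
14. F. J. Almgren, E. H. Lieb, *Symmetric decreasing rearrangement is sometimes continuous*, J. Amer. Math. Soc. 2 (1989), Theorem 9.2.
15. W. Chen, C. Li, B. Ou, *Classification of solutions for an integral equation*, Comm. Pure Appl. Math. 59 (2006).
16. E. H. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983).
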